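# Entanglement structure of crystal quenches for any number of parties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quench from a crystal state with $q$ consecutive fermions in each cell of $p$ sites emits entangled multiplets of $p$ quasiparticles. Gaudin and Berthière recently determined when a multiplet shared by three parties has no irreducible tripartite entanglement. We solve this problem for any number $N$ of parties. Either the multiplet is irreducibly $N$-partite entangled, or there is a unique set of $m\ge2$ parties that decouple from one another, and the multiplet splits into $m$ irreducibly $(N-m+1)$-partite states. The second case never occurs for coprime $p$ and $q$. We also construct a nonnegative, additive $N$-party counterpart of the Markov gap and show that it is faithful on all Slater determinants. Finally, we derive from the lattice dynamics that both this witness and the Markov gap obey the quasiparticle picture.

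## I. Introduction

How an isolated quantum system builds up entanglement among many distant regions is a basic question of nonequilibrium physics. In integrable chains, entanglement is carried by quasiparticles that the initial state emits in correlated groups [1]. Pairs connect only two regions at a time. Initial states with a larger unit cell emit larger multiplets [2], which can entangle three or more regions [3].

Reaching several regions is not enough, however, because a multiplet may be a product of states that each involve fewer of them. Gaudin and Berthière [4] settled this question for three parties and the crystal states $|C_{p,q}\rangle$. They showed that a multiplet reduces to bipartite states exactly when two of the parties are uncorrelated. They called such partitions *zero-configurations*, and proved that they are the only nontrivial zeros of the Markov gap [5,6]. For more parties they treated $q=1$ and a few small cells, and left the general case open. One of their examples shows the difficulty: with four parties, two can be uncorrelated while the state remains irreducible.

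Two general tools are available. Witczak-Krempa [7] has since shown that a semidefinite program decides whether a given Gaussian state can be assembled from smaller sources, and that for pure states this amounts to a block decomposition of the covariance matrix (see [8] for a three-party orbital picture). This tests one state at a time and does not tell which crystal partitions decompose. The value of the program is also bounded independently of system size, so it has no quasiparticle density. Additive $N$-party signals exist as well [9], but to our knowledge none has been shown to be faithful on free-fermion states for $N\ge4$.

In this paper, we classify the zero-configurations of crystal multiplets for all $p$, $q$ and $N$. The main result is that irreducibility is decided by pairs: a set of parties must share a common tensor factor as soon as every two of them must. This fails for general Slater determinants, and comes from the Christoffel–Darboux form of the crystal correlation matrix. It gives the exact entanglement depth of every partition, and reduces to the classification of [4] for $N=3$.

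We then introduce an additive witness, the *relay information*, and prove that it is faithful for every Slater determinant and every $N$. We also prove its quasiparticle formula. The same proof gives, on a ring, the formula for the Markov gap that was proposed and tested numerically in [4].

Section II fixes the setting, and Sec. III presents the classification. The witness is constructed in Sec. IV and its dynamics is studied in Sec. V. We conclude in Sec. VI. Four appendices contain the proofs.

## II. Crystal multiplets, irreducible entanglement, and path products

We first recall the multiplets produced by a crystal quench, and then translate irreducibility into a property of the correlation matrix.

### A. Crystal multiplets

A ring of $L$ sites, with $p$ dividing $L$, evolves under $H=-\frac12\sum_i(c_i^\dagger c_{i+1}+\mathrm{h.c.})$. In the initial state $|C_{p,q}\rangle$, with $0<q<p$, the first $q$ sites of each cell are filled. For $k\in\mathcal B=(\pi-2\pi/p,\pi]$, the momenta $k_j=k-2\pi(j-1)/p$ form a multiplet of species $j=1,\dots,p$, with velocities $v_j(k)=\sin k_j$. Its state $|\Psi_{p,q}\rangle$ is the Slater determinant with correlation matrix [4]

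$$
G_{jl}=\frac1p\sum_{n=1}^{q}e^{2\pi i n(j-l)/p}.\tag{1}
$$

Set $g=\gcd(p,q)$ and $d=p/g$. For $j\neq l$, the entry $G_{jl}$ vanishes exactly when $j$ and $l$ lie in the same *residue class* modulo $d$.

We distribute the species among $N$ parties. Party $X$ holds a nonempty set $\mathcal Q_X$, with coordinate projector $P_X$. We write $G_X=P_XGP_X$ and $G_{xy}=P_XGP_Y$.

### B. Irreducible multipartite entanglement

A *factorization* of a pure state is a relation $|\psi\rangle\simeq\bigotimes_\alpha|\phi_\alpha\rangle$, where each $|\phi_\alpha\rangle$ is a pure state held by some of the parties. Here $\simeq$ means equality up to local unitaries and pure local ancillas. States have definite fermion parity and unitaries preserve it, but neither has to be Gaussian.

We call a set $\mathcal S$ of at least two parties *linked* if every factorization has a factor involving all members of $\mathcal S$. The state has *irreducible $N$-partite entanglement* if the set of all parties is linked. A partition of a multiplet for which this fails is an *$N$-party zero-configuration*. The *depth* is the smallest $n$ for which some factorization has at most $n$ parties in each factor.

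### C. Slater determinants

Let $G$ be the correlation matrix of any Slater determinant. The algebra $\mathcal A$ generated by $G$ and the $P_X$ is spanned by the *path products*

$$
P_{Y_0}GP_{Y_1}G\cdots GP_{Y_n},\qquad n\ge0 .\tag{2}
$$

Let $z_X$ be the orthogonal projector onto the span of $\mathcal A\operatorname{ran}P_X$. It commutes with $\mathcal A$ and satisfies $P_Xz_X=P_X$. Its range is invariant under every matrix that commutes with $\mathcal A$, so the $z_X$ also commute with one another. We have

$$
\mathcal S\text{ is linked}\iff\prod_{X\in\mathcal S}z_X\ne0\iff\text{some path product visiting all of }\mathcal S\text{ is nonzero}.\tag{3}
$$

This is essentially the number-conserving case of the block criterion of [7]. An independent proof is given in Appendix B.

## III. Entanglement structure of multiplets shared by $N$ parties

We now specialize to the matrix (1). Beyond three parties, residue classes must be replaced by finer classes that depend on the partition.

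### A. Dressed classes

For a word $w=Y_1\cdots Y_n$ in the parties, define

$$
G_w=GP_{Y_1}G\cdots P_{Y_n}G,\tag{4}
$$

with $G_w=G$ for the empty word. For distinct species, write

$$
j\sim l\iff (G_w)_{jl}=0\ \text{ for every word }w,\tag{5}
$$

and set $j\sim j$. We show in Appendix A that this is an equivalence relation. We call its classes *dressed classes*. The empty word shows that each lies within a residue class.

Condition (5) is a finite test. It states that the $l$th basis vector is orthogonal to the $\mathcal A$-invariant subspace generated by the $j$th, and that subspace is reached after at most $p$ rounds of applying the generators.

### B. Classification of zero-configurations

Let $m$ be the largest number of parties that lie entirely within one dressed class. Our main result, proved in Appendix A, is that for every $p$, $q$, $N\ge2$ and every partition,

$$
|\Psi_{p,q}\rangle\text{ has irreducible $N$-partite entanglement}\iff m\le1 .\tag{6}
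$$

If $m\ge2$, only one dressed class contains more than one party. Call its parties $X_1,\dots,X_m$. Then

$$
\mathcal S\text{ is linked}\iff\mathcal S\text{ contains at most one of }X_1,\dots,X_m ,\tag{7}
$$

and

$$
|\Psi_{p,q}\rangle\simeq\bigotimes_{i=1}^m|\phi_i\rangle,\qquad \text{depth}=N-m+1 .\tag{8}
$$

The factor $|\phi_i\rangle$ is irreducibly entangled among $X_i$ and all $N-m$ parties not contained in the class.

For $g=1$ every residue class has one element, so $m\le1$. Therefore

$$
\gcd(p,q)=1\ \Longrightarrow\ \text{every partition, for every $N$, is irreducibly $N$-partite entangled}.\tag{9}
$$

The same conclusion holds for any $g$ when $N>(p+g)/2$. Indeed, take a zero-configuration and species $j\in\mathcal Q_{X_1}$, $l\in\mathcal Q_{X_2}$. A party consisting of one species $y$ outside their residue class would give $G_{jy}G_{yl}\ne0$, contradicting (5). Hence at most $g$ parties are singletons, and $2N-g\le p$.

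The classification also covers more general preparations. Reference [7] allows sources on prescribed sets of parties, followed by local channels with shared randomness. It shows that a pure Gaussian state can be prepared in this way if and only if, up to local Gaussian unitaries, its covariance matrix is a direct sum of blocks that each lie within one source. In that case, any path product visiting a set contained in no source vanishes. By (3) and (6)–(8), a crystal multiplet can thus be prepared on a network exactly when every linked set lies within a source.

### C. Three parties, four parties, and $q=2$

To test whether $X$ and $Z$ lie in one dressed class, any one of the other parties can be omitted from the words. This follows from $\sum_YP_Y=1$ and $G^2=G$.

For $N=3$, every remaining path from $X$ to $Z$ contains the block $G_{xz}$. The test reduces to $G_{xz}=0$, which is the result of [4].

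For $N=4$, the test reduces to $G_{xz}=0$ and $G_{xy}G_Y^nG_{yz}=0$ for all $n\geq 0$. By Appendix A of [4], these conditions are equivalent to the vanishing of the conditional mutual information. Hence

$$
\text{four-party zero-configuration}\iff I(X:Z|Y)=0\text{ for some distinct }X,Y,Z .\tag{10}
$$

For $q=2$ and any $N$, zero-configurations require even $p$, and two parties must be singletons $\{j\}$ and $\{l\}$ with $l=j+p/2$. The corresponding columns of $G$ are an orthogonal basis of its range. So (5) holds exactly when every $GP_YG$ is diagonal in this basis, that is, when $(GP_YG)_{jl}=0$. This reads

$$
\sum_{y\in\mathcal Q_Y}\sin\frac{2\pi(y-j)}p=0\quad\text{for every party }Y.\tag{11}
$$

Taking the other parties to be the pairs $\{j\pm n\}$ attains the bound $N=(p+g)/2$. Any vanishing sum of distinct $p$th roots of unity also solves (11), which is why the classification takes the form of a criterion and not of a list.

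### D. Other unit cells

Let the $q$ filled sites now be an arbitrary proper nonempty subset of the cell, with the sum in (1) running over that subset.

If $p$ is prime, there are still no zero-configurations. As in the proof of Chebotarëv's theorem on Fourier minors [10], consider the ring homomorphism $\mathbb Z[e^{2\pi i/p}]\to\mathbb F_p$ sending $e^{2\pi i/p}$ to $1$. It sends every $pG_{jl}$ to $q$. For any ordering $Y_1,\dots,Y_N$ of the parties, it therefore sends each entry of the block $p^{N-1}G_{y_1y_2}\cdots G_{y_{N-1}y_N}$ to

$$
q^{N-1}|\mathcal Q_{Y_2}|\cdots|\mathcal Q_{Y_{N-1}}|\not\equiv0\pmod p .
$$

Irreducibility follows from (3).

For composite $p$, the classification can fail if the filled sites are not consecutive. Take $p=12$ with filled sites $\{0,4,8\}\cup\{1,7\}$. Assign the species modulo $6$ as $A=\{0,2\}$, $B=\{1,3\}$, $C=\{4,5\}$. The shift $j\to j+6$ commutes with $\mathcal A$. Its even sector consists of three entangled pairs $\{j,j+3\}$, shared by $AB$, $BC$ and $AC$. Its odd sector consists of the triplets $\{0,2,4\}$ and $\{1,3,5\}$, shared by $AC$ and $BC$. Every two parties are linked but the three together are not, even though $\gcd(12,5)=1$.

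## IV. A faithful witness for $N$ parties

A quasiparticle picture requires a witness that adds over independent multiplets. We construct one by passing a correlation from party to party and measuring how much of it survives.

### A. Relay information

Let $|\psi\rangle$ be any pure state. Give each mode a mirror copy and set $|\Omega_X\rangle=\prod_{j\in X}(c_j^\dagger+c_{j^*}^\dagger)|0\rangle$. The mirror state is $|\psi^*\rangle=\langle\psi|\bigotimes_X|\Omega_X\rangle$.

The canonical purification $\sqrt{\rho_X}|\Omega_X\rangle$ [11] and $|\psi^*\rangle$ have the same marginal on $X^*$. There is thus a unique isometry $V_X$, from the support of $\rho_X$ to the mirror copies of the other parties, such that

$$
V_X\sqrt{\rho_X}\,|\Omega_X\rangle=|\psi^*\rangle .\tag{12}
$$

Applying $V_X$ and keeping only $Y^*$ defines a channel, which we call a *step* from $X$ to $Y$. For qudits, with $|\Omega_X\rangle=\sum_i|ii\rangle$, it is the channel associated with the conditional state $\rho_X^{-1/2}\rho_{XY}\rho_X^{-1/2}$ [12].

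A *route* $\gamma$ is a sequence of parties $Y_0,\dots,Y_n$ with $Y_i\ne Y_{i+1}$, together with real numbers $u_1,\dots,u_{n-1}$. Start from $\rho_{Y_0Y_1}$ and leave $Y_0$ untouched. For $i=1,\dots,n-1$, apply the modular flow $\rho_{Y_i}^{\mathrm i u_i}$ to the second system, and then take a step to $Y_{i+1}$. After each step, the state that defines the flow and the channel is replaced by its mirror. Let $R_\gamma$ be the mutual information of the final two-party state. Repeated purification also underlies the reflected multientropy [13], and the modular flow is borrowed from rotated recovery maps [14].

Now choose the route at random. Start at a uniformly chosen party, jump uniformly to a different party each time, and stop once every member of $\mathcal S$ has been visited. Take the $u_i$ to be independent standard normal variables. The *relay information* is

$$
R_{\mathcal S}=\mathbb E\,R_\gamma\ge0,\tag{13}
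$$

and we write $R$ when $\mathcal S$ contains all parties.

Local unitaries on $|\psi\rangle$ change the final state only by local unitaries, so they preserve $R_\gamma$. For a tensor product, the mirror state, the flows and the isometries all factorize, so $R_\gamma$ is additive. If a visited party holds no modes of some factor, the corresponding system is trivial and that factor contributes zero. Hence $R_{\mathcal S}=0$ whenever $\mathcal S$ is not linked.

### B. Faithfulness

For a Slater determinant, Appendix B gives

$$
R_\gamma=\operatorname{Tr}s(G_{Y_0})+\operatorname{Tr}s(G_{Y_n})-\operatorname{Tr}s\begin{pmatrix}G_{Y_0}&C_\gamma^\dagger\\ C_\gamma&G'\end{pmatrix},\tag{14}
$$

$$
C_\gamma=G_{y_ny_{n-1}}f_{u_{n-1}}(G_{Y_{n-1}})\cdots G_{y_2y_1}f_{u_1}(G_{Y_1})\,G_{y_1y_0},\tag{15}
$$

up to sign changes of the $u_i$, which do not affect (13). Here $s(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$. The function $f_u(\lambda)$ equals $\lambda^{-1/2+\mathrm iu}(1-\lambda)^{-1/2-\mathrm iu}$ on $(0,1)$ and zero at the endpoints. The block $G'$ is $G_{Y_n}$ for odd $n$ and $P_{Y_n}-G_{Y_n}$ for even $n$.

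The mean route length is $O(N\log N)$, so $R$ can be estimated by sampling, using only one-particle matrices. From (15) we prove that, for every Slater determinant and every $N$,

$$
R_{\mathcal S}>0\iff\mathcal S\text{ is linked}.\tag{16}
$$

In particular, $R$ vanishes on a crystal multiplet shared by $N$ parties exactly when $m\ge2$.

### C. Beyond Gaussian states

For three qudits, the Markov gap $M$ vanishes exactly on superpositions, over locally orthogonal sectors, of products of bipartite states [6]. The GHZ state is an example. On such a state, every step copies the sector label, so $R$ is at least the Shannon entropy of the sector weights. Thus $M=R=0$ forces a single sector, and $M+R$ is an additive witness that is faithful on all tripartite pure states of qudits.

This cannot be extended to four parties. Appendix D shows that no additive quantity vanishes exactly on the four-party pure states without irreducible four-partite entanglement.

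## V. Multipartite entanglement dynamics after crystal quenches

We return to the lattice. Divide the circle $\mathbb R/\mathbb Z$ into regions $I_X$, each a finite union of arcs, and give site $i$ to party $X$ if $i/L\in I_X$. Let $\mathcal P(x,k,\tau)$ assign species $j$ to the region containing $x+v_j(k)\tau$. Appendix C proves that the exact lattice state at time $t=\tau L$ satisfies

$$
\lim_{L\to\infty}\frac{R(\tau L)}L=\int_0^1dx\int_{\mathcal B}\frac{dk}{2\pi}\,R\big(\mathcal P(x,k,\tau)\big),\tag{17}
$$

where $R(\mathcal P)$ is the relay information of one multiplet, which is zero if a party is empty. This holds for any filling of the unit cell. For three parties it also holds with $M$ in place of $R$.

It follows that $R$ is extensive exactly when a positive fraction of the multiplets reach all $N$ regions without forming a zero-configuration. For $|C_{p,q}\rangle$ with $g=1$ or $N>(p+g)/2$, and for any cell of prime length, the condition is purely kinematic. For $N>p$, $R$ is never extensive.

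As an example, take three adjacent intervals of length $\ell\propto L$ and a fourth of length at least $\ell$. A multiplet that reaches all four must span at least $2\ell$, so (17) vanishes for $t\le\ell$. For $p=4$ the velocities are $\pm\sin k$ and $\pm\cos k$. Take $t$ slightly above $\ell$ and $k$ near $\pi/2$. A quadruplet emitted within $t|\cos k|$ of the boundary between the first two intervals then has one species in each region. Since $4>(p+g)/2$, it is irreducible for both $|C_{4,1}\rangle$ and $|C_{4,2}\rangle$.

The two quenches therefore have the same four-party onset time $t_e=\ell$. Their tripartite onset times, $\ell/2$ and $\ell/\sqrt2$, differ because of zero-configurations [4].

## VI. Conclusion

We have determined which sets of parties are irreducibly entangled by a crystal multiplet, for any number of parties. The only possible reduction is (8), in which the parties of one dressed class separate from one another while each stays linked to all the rest. It is absent for coprime $p$ and $q$. The relay information detects this structure faithfully and has an exact hydrodynamic limit.

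Several questions remain. The example of Sec. III D shows that general cells of composite length need a different classification. We have not treated states with pairing, nor the finite-size corrections to (17). We also do not know whether $R$ alone is faithful on all tripartite pure states.

## Appendix A: Proof of the classification

### 1. Dressed classes

Set $\theta_j=\pi(j-\frac12)/p$. After conjugation by a diagonal unitary, which commutes with all $P_X$, the matrix (1) is real and symmetric, with off-diagonal entries $\sin q(\theta_j-\theta_l)/[p\sin(\theta_j-\theta_l)]$. The projectors $z_X$ are then real as well. For all $j,l$,

$$
(x_j-x_l)G_{jl}=\alpha_j\beta_l-\beta_j\alpha_l,\tag{A1}
$$

where

$$
x_j=-\cot\theta_j,\qquad \alpha_j=\frac{\sin(q\theta_j+\varphi)}{\sqrt p\,\sin\theta_j},\qquad \beta_j=\frac{\cos(q\theta_j+\varphi)}{\sqrt p\,\sin\theta_j}.
$$

The $x_j$ are distinct, and we choose $\varphi$ so that no $\beta_j$ vanishes.

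Kernels of the form (A1) have resolvents of the same form [15]. We need a noncommutative version of this fact. Treat the party labels as noncommuting variables, and define real formal power series by summing over words $w=Y_1\cdots Y_n$:

$$
\mathbf G_{jl}=\sum_w(G_w)_{jl}\,w,\qquad \boldsymbol\alpha_j=\sum_w(GP_{Y_1}\cdots GP_{Y_n}\alpha)_j\,w .
$$

Define $\boldsymbol\beta_j$ likewise, and let a star denote reversal of words.

Equation (A1) says that $[\operatorname{diag}(x),G]=\alpha\beta^T-\beta\alpha^T$, while $\operatorname{diag}(x)$ commutes with every $P_Y$. The Leibniz rule for $[\operatorname{diag}(x),G_w]$ gives one term for each way of cutting $w$ in two. Summing over $w$,

$$
(x_j-x_l)\mathbf G_{jl}=\boldsymbol\alpha_j\boldsymbol\beta_l^*-\boldsymbol\beta_j\boldsymbol\alpha_l^* .
$$

The series $\boldsymbol\beta_j$ is invertible because its constant term is nonzero. With $\boldsymbol\sigma_j=\boldsymbol\beta_j^{-1}\boldsymbol\alpha_j$, the right side is $\boldsymbol\beta_j(\boldsymbol\sigma_j-\boldsymbol\sigma_l^*)\boldsymbol\beta_l^*$. Setting $l=j$ gives $\boldsymbol\sigma_j^*=\boldsymbol\sigma_j$. Therefore

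$$
\mathbf G_{jl}=\boldsymbol\beta_j\,\frac{\boldsymbol\sigma_j-\boldsymbol\sigma_l}{x_j-x_l}\,\boldsymbol\beta_l^*\qquad(j\ne l).\tag{A2}
$$

Thus $j\sim l$ exactly when $\boldsymbol\sigma_j=\boldsymbol\sigma_l$, which is an equivalence relation.

For $X\ne Z$, the condition $z_Xz_Z=0$ means $P_X\mathcal AP_Z=0$, that is, $j\sim l$ for all $j\in\mathcal Q_X$ and $l\in\mathcal Q_Z$. By transitivity,

$$
z_Xz_Z=0\iff\mathcal Q_X\cup\mathcal Q_Z\text{ lies in one dressed class}.\tag{A3}
$$

### 2. A lemma on Loewner matrices

*Lemma.* Let a finite index set be divided into $r\ge3$ parts with coordinate projectors $P_a$. Let $K$ be real and symmetric, with

$$
K_{jl}=\beta_j\beta_l\frac{\sigma_j-\sigma_l}{x_j-x_l}\qquad(j\ne l),\tag{A4}
$$

where all numbers are real, the $x_j$ are distinct, and $\beta_j\ne0$. Let $z_1,\dots,z_r$ be real orthogonal projectors that commute with one another, with $K$, and with all $P_a$. Put $E_b=\prod_{a\ne b}z_a$, and assume

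$$
P_az_a=P_a,\qquad z_1\cdots z_r=0,\qquad \Pi_{ab}:=P_aE_b\ne0\quad(a\ne b).
$$

Then all $\sigma_j$ are equal.

*Proof.* For real $\zeta\notin\{x_j\}$, set $J=\operatorname{diag}\big(1/(\zeta-x_j)\big)$, $\nu=J\beta$ and $\mu_j=\sigma_j\nu_j$. Then

$$
[J,K]=\mu\nu^T-\nu\mu^T,\qquad [J,P_a]=0 .\tag{A5}
$$

The vector $\nu_{ab}=\Pi_{ab}\nu$ is a rational function of $\zeta$. Its residues are nonzero multiples of the columns of $\Pi_{ab}$, so it is not identically zero. Fix $\zeta$ such that all $\nu_{ab}\ne0$.

*Step 1: a number for each pair.* Since $P_a(1-z_a)=P_b(1-z_b)=0$, both terms of the commutator vanish in

$$
P_a(1-z_b)\,[J,K]\,P_b(1-z_a)=0 .
$$

The vector $P_a(1-z_b)\nu$ is nonzero, because $E_b$ maps it to $\nu_{ab}$. The same holds with $a$ and $b$ exchanged. By (A5) there is therefore a real number $\lambda_{ab}=\lambda_{ba}$ such that

$$
P_a(1-z_b)(\mu-\lambda_{ab}\nu)=0 .\tag{A6}
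$$

In particular, $\Pi_{ab}\mu=\lambda_{ab}\nu_{ab}$.

*Step 2: an identity for each triple.* For distinct $a,b,c$, let $T_{abc}=\Pi_{ab}[J,K]\Pi_{bc}$. The term with $KJ$ vanishes because $E_bP_b=0$. In the term with $JK$, we can move $P_a$ through $J$ and $E_c$ through $K$. Comparing with (A5),

$$
T_{abc}=\Pi_{ab}J\,\Pi_{ac}K\,\Pi_{bc}=(\lambda_{ab}-\lambda_{bc})\,\nu_{ab}\nu_{bc}^T .\tag{A7}
$$

*Step 3: the numbers $\lambda_{ab},\lambda_{bc},\lambda_{ca}$ are not all distinct.* The first form in (A7) gives

$$
\operatorname{Tr}(T_{abc}T_{bca}T_{cab})=\operatorname{Tr}(\Pi_{ab}J\Pi_{ac}K\Pi_{bc}J\Pi_{ba}K\Pi_{ca}J\Pi_{cb}K).
$$

All factors on the right are symmetric, so the trace is unchanged when their order is reversed. The reversed trace is $\operatorname{Tr}(T_{acb}T_{cba}T_{bac})$.

Now evaluate both traces with the second form in (A7). With $\Delta=(\lambda_{ab}-\lambda_{bc})(\lambda_{bc}-\lambda_{ca})(\lambda_{ca}-\lambda_{ab})$, their equality becomes

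$$
\Delta\,|\nu_{ab}|^2|\nu_{bc}|^2|\nu_{ca}|^2=-\Delta\,|\nu_{ac}|^2|\nu_{cb}|^2|\nu_{ba}|^2 .
$$

Hence $\Delta=0$.

*Step 4: they are all equal.* Otherwise, relabel so that $\lambda_{ac}=\lambda_{bc}\ne\lambda_{ab}$. Then $T_{acb}=0$, and

$$
\Pi_{cb}K\,T_{abc}=T_{acb}^TK\,\Pi_{bc}=0 .
$$

Since $T_{abc}$ is a nonzero multiple of $\nu_{ab}\nu_{bc}^T$, this gives $\Pi_{cb}K\nu_{ab}=0$. The first form in (A7) then gives $T_{cab}\nu_{ab}=0$. The second gives $T_{cab}\nu_{ab}=(\lambda_{ca}-\lambda_{ab})|\nu_{ab}|^2\nu_{ca}\ne0$, a contradiction.

*Step 5.* Since the triple was arbitrary, all $\lambda_{ab}$ have a common value $\lambda$. By (A6) and $P_az_a=P_a$, the vector $P_a(\mu-\lambda\nu)$ is fixed by every $z_b$. It is therefore fixed by their product, and vanishes. Thus $\mu=\lambda\nu$, and $\sigma_j=\lambda$ for all $j$. ∎

### 3. Reduction to pairs

Consider disjoint nonempty groups of parties, labeled by $a$. Let $P_a$ be the sum of the projectors in a group, and let $z_a$ project onto the span of $\mathcal A\operatorname{ran}P_a$. As in Sec. II C, the $z_a$ commute with $\mathcal A$ and with one another. We claim that

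$$
\prod_az_a=0\ \Longrightarrow\ z_az_b=0\ \text{ for some }a\ne b .\tag{A8}
$$

Pass to a minimal subfamily with zero product. It has $r\ge2$ members, since $z_a\neq0$. Suppose $r\ge3$. Minimality gives $E_b\ne0$. For $a\ne b$ we also have $P_aE_b\ne0$. Otherwise $E_b$ would annihilate $\mathcal A\operatorname{ran}P_a$, and then $E_b=E_bz_a=0$.

Let $\mathcal U$ be the set of species held by these $r$ groups. Suppose the series $\boldsymbol\sigma_j$, $j\in\mathcal U$, are not all equal. Choose a shortest word $w$ whose coefficients $\sigma_j$ in these series are not all equal. On $\mathcal U$, the differences $\boldsymbol\sigma_j-\boldsymbol\sigma_l$ have no terms shorter than $w$. Only the constant terms of $\boldsymbol\beta_j$ and $\boldsymbol\beta_l^*$ then contribute to the coefficient of $w$ in (A2).

The restriction $K$ of $G_w$ to $\mathcal U$ therefore has the form (A4), and in particular is symmetric. It commutes with the restrictions of the $z_a$, because both $G_w$ and the projector on $\mathcal U$ belong to $\mathcal A$. The lemma now says that the $\sigma_j$ are all equal, contrary to the choice of $w$.

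Hence $\mathcal U$ lies in one dressed class. Then $z_az_b=0$ for any two of the groups, which contradicts minimality. So $r=2$, proving (A8).

Together, (3), (A3) and (A8) show that a set is linked exactly when no two of its members lie in one dressed class. This proves (6).

### 4. Uniqueness of the class and factorization

Suppose that parties $A,C$ lie in one dressed class and parties $B,D$ in another. The projector $z_Cz_D$ annihilates the ranges of $z_A$ and $z_B$, so $z_{A\cup B}z_Cz_D=0$. Apply (A8) to the groups $A\cup B$, $C$ and $D$. It shows that one of $z_Cz_D$, $z_Bz_C$ and $z_Az_D$ vanishes. In each case (A3) makes the two classes equal, a contradiction. This proves uniqueness, and with it (7).

The projectors $z_{X_2},\dots,z_{X_m}$ and $1-\sum_{i\ge2}z_{X_i}$ are mutually orthogonal and commute with $G$ and all $P_X$. After local rotations of the modes, they split the Slater determinant into $m$ factors, each involving just one of the $X_i$. By (7), $X_i$ is linked with the other $N-m$ parties. Its factor therefore involves all of them and cannot be split into factors with fewer parties. This proves (8).

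## Appendix B: Proof that the relay information is faithful

We first derive (14) and (15). Let $D_X=\sqrt{G_X(1-G_X)}$, and let $\bar X$ be the complement of $X$. The mirror state has correlation matrix $1-G$. The canonical purification of $\rho_X$ has diagonal blocks $G_X$ and $1-G_X$, and cross block $D_X$ [11].

From $G^2=G$ we get

$$
G_{x\bar x}G_{\bar xx}=D_X^2,\qquad (1-G_{\bar X})G_{\bar xx}=G_{\bar xx}G_X .\tag{B1}
$$

Thus $O=-G_{\bar xx}D_X^{-1}$ is an isometry on the support of $D_X$, and it intertwines $G_X$ with $1-G_{\bar X}$. It sends the cross block $D_X$ to $-G_{\bar xx}$, the cross block of the mirror state. The modes in $\ker D_X$, and the mirror modes of $\bar X$ orthogonal to the range of $O$, are decoupled and pure.

By uniqueness in (12), $V_X$ is the mode transformation $O$, with these pure modes removed and added. A step therefore multiplies the cross block with $Y_0$ by $\pm G_{yx}D_X^{-1}$. The modular flow multiplies it by $[G_X/(1-G_X)]^{\pm \mathrm iu}$. The final state is Gaussian, and (14) and (15) follow.

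We now prove (3) and (16) through a cycle of four implications.

*If $\prod_{X\in\mathcal S}z_X=0$, then $\mathcal S$ is not linked.* The joint eigenspaces of the $z_X$ are invariant under $G$ and all $P_X$, so they define a factorization. Each has $z_X=0$ for some $X\in\mathcal S$, and then contains no mode of $X$.

*If $\mathcal S$ is not linked, then $R_{\mathcal S}=0$.* This was shown in Sec. IV A.

*If $R_{\mathcal S}=0$, then every path product visiting $\mathcal S$ vanishes.* Every route that ends on first completing $\mathcal S$ has positive probability. Zero mutual information forces $C_\gamma=0$ for almost all $u_i$, and hence for all $u_i$ by continuity.

By (B1), cross blocks $G_{yx}$ vanish on $\ker D_X$. On the remaining eigenvalues $\lambda$ of $G_X$, the $f_u$ span all functions, because the frequencies $\log[\lambda/(1-\lambda)]$ are distinct. So (15) still vanishes when each $f_{u_i}(G_{Y_i})$ is replaced by any nonnegative power of $G_{Y_i}$. Every path product visiting $\mathcal S$ contains such an expression as a factor.

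*If every path product visiting $\mathcal S$ vanishes, then $E=\prod_{X\in\mathcal S}z_X=0$.* Suppose that $W\in\mathcal A$ satisfies $WE\ne0$, and let $X\in\mathcal S$. The range of $WE$ lies in that of $z_X$, so it is not orthogonal to $\mathcal A\operatorname{ran}P_X$. Hence $P_XW'WE\ne0$ for some path product $W'$. If $E\ne0$, start from $W=1$ and repeat this for every $X\in\mathcal S$. The result is a nonzero path product visiting all of $\mathcal S$. ∎

## Appendix C: Proof of the quasiparticle formula

We first treat traces of polynomials, as was done for the entanglement entropy in [16], and then pass to $R$ and $M$.

### 1. Polynomials

Let $h$ be the hopping matrix and $G_0$ the initial correlation matrix, which is diagonal in position. Transposing the correlation matrix does not change $R$ or $M$, so we may work with $e^{-\mathrm iht}G_0e^{\mathrm iht}$. We move the time evolution onto the projectors. They become indicator functions of $U_t=e^{\mathrm iht}Ue^{-\mathrm iht}$, where $U=\operatorname{diag}(e^{2\pi \mathrm in/L})$.

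The matrix $U$ shifts momentum by $2\pi/L$. At $t=\tau L$, in operator norm,

$$
U_t=U\Phi+O(1/L),\qquad [U,\Phi]=O(1/L),\qquad [U,G_0]=0,
$$

where $\Phi=e^{2\pi \mathrm i\tau\sin k}$ is diagonal in momentum.

Take a monomial in $G_0$ and $U_t^{\pm1}$, with total power $n$ of $U_t$. Up to $O(1/L)$, it equals $U^n$ times the same monomial in $G_0$ and $\Phi^{\pm1}$. The latter is block diagonal over multiplets, on each of which $G_0$ acts as $G$. For $0<|n|<L/p$, the trace of this product vanishes. For $n=0$, it is a Riemann sum over $\mathcal B$.

In both cases, $L^{-1}\operatorname{Tr}$ of the monomial converges to $\int_0^1dx\int_{\mathcal B}\frac{dk}{2\pi}\operatorname{Tr}$ of the same monomial after the substitution

$$
G_0\to G,\qquad U_t\to\operatorname{diag}_j\,e^{2\pi \mathrm i(x+v_j(k)\tau)} .
$$

Now approximate the indicator of each $I_X$ by its Fejér means. These are trigonometric polynomials with values in $[0,1]$ that converge in $L^1$. Replacing one projector in a monomial changes the limiting normalized trace by at most the $L^1$ error, on either side. Thus (17) holds for the trace of every noncommutative polynomial in $G$ and the $P_X$.

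### 2. Passage to the witnesses

It suffices to approximate each witness by the trace of a polynomial, with an error per mode that is arbitrarily small, uniformly in $G$, the $P_X$ and the dimension. For $M$ this follows from the Weierstrass theorem, since its Gaussian formula [11] involves only the continuous functions $s(\lambda)$ and $\sqrt{\lambda(1-\lambda)}$.

For $R_\gamma$ we must control the singularities of $f_u$. Let $C_i$ be the partial product in (15) that ends at $Y_i$. By (B1), each $G_{yx}f_u(G_X)$ is a contraction, and $G_{yx}G_{xy}\le D_Y^2$. We claim that $C_iC_i^\dagger\le D_{Y_i}^2$. This holds for $i=1$. If it holds for $i$, then $f_{u_i}(G_{Y_i})C_i$ is a contraction, and it follows for $i+1$.

Choose a continuous cutoff $\chi$ with values in $[0,1]$ that vanishes near $0$ and $1$, and equals $1$ where $\lambda(1-\lambda)\ge\epsilon^2$. Then

$$
\big\|\big(1-\chi(G_{Y_i})\big)C_i\big\|\le\epsilon .
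$$

Replace the $f_{u_i}$ in (15) by the continuous functions $\chi f_{u_i}$, one at a time from the left. The total change in operator norm is at most $(n-1)\epsilon$. Hence $C_\gamma$ is a uniform limit of polynomials. Applying the Weierstrass theorem to $s$ in (14) gives the required approximation, and so (17) holds for each $R_\gamma$.

Finally, $0\le R_\gamma/L\le2\log2$, and dominated convergence allows us to average over routes. ∎

## Appendix D: No additive witness is faithful on all four-party states

In this appendix the parties are qudits. Encode a list of positive eigenvalues as the formal sum $\sum_i[\lambda_i]$, with $[\lambda][\lambda']=[\lambda\lambda']$. Tensor products then multiply spectra. Finitely many positive numbers generate a free abelian group, so we work in a ring of Laurent polynomials over $\mathbb Q$. We write $\doteq$ for equality up to a unit, which absorbs normalization.

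Put $x=[1/3]$ and $y=[1/2]$, and define

$$
e_0=1-x+x^2,\qquad e_1=1,\qquad h_0=1+x,\qquad h_1=1+x+x^2 .
$$

All four products $e_ih_j$ have nonnegative coefficients. Let $|\chi_{ij}\rangle$ be vectors on $BC$ with these entanglement spectra and mutually orthogonal local supports.

Let $A$ and $D$ be qubits. Let $|a_0\rangle$ be a Bell pair between $A$ and an extra qubit of $B$, and $|a_1\rangle$ a Bell pair between $A$ and an extra qubit of $C$. In each case the unused qubit is in $|0\rangle$. Define $|d_j\rangle$ in the same way for $D$, and set

$$
|\psi\rangle\propto\sum_{i,j}|\chi_{ij}\rangle|a_i\rangle|d_j\rangle .
$$

Tensor $|\psi\rangle$ with a state on $BC$ of spectrum $1+x$. This replaces each $e_i$ by $(1+x)e_i$, which has nonnegative coefficients. The double sum then factorizes into a state on $ABC$ and a state on $BCD$. Any additive quantity that vanishes on all reducible states therefore vanishes on $|\psi\rangle$.

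Yet $|\psi\rangle$ is irreducible. Since $\rho_A$ has rank two, $A$ is entangled in only one factor of any factorization. That factor involves $B$ and $C$, because $A$ is correlated with both. Reducibility would thus give $|\psi\rangle\simeq|\phi\rangle_{ABC}|\phi'\rangle_{BCD}$.

The spectra of $\rho_B$, $\rho_{AB}$ and $\rho_{BD}$ are $FK$, $F'K$ and $FK'$, where

$$
F=2ye_0+e_1,\qquad F'=e_0+2ye_1,\qquad K=2yh_0+h_1,\qquad K'=h_0+2yh_1 .
$$

Let $b$ and $b'$ be the spectra of $B$ in $|\phi\rangle$ and $|\phi'\rangle$, so that $bb'\doteq FK$. Comparing $\rho_B$ with $\rho_{AB}$ shows that $F$ divides $bF'$. Comparing it with $\rho_{BD}$ shows that $K$ divides $b'K'$.

In $\mathbb Q[x^{\pm1},y^{\pm1}]$, the polynomials $F$ and $F'$ are irreducible and not associates, and the same holds for $K$ and $K'$. They remain coprime in the larger ring, which is a free module over this one. So $F$ divides $b$ and $K$ divides $b'$, which forces $b\doteq F$. This is impossible, because $b$ has nonnegative coefficients while $F$ has coefficients of both signs. ∎
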